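# The Barnett–Farber theorems for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnett and Farber computed the homology of the space of two distinct points on a planar graph. For every connected planar graph and every $n$, we construct a basis of the $n$-th homology of the space of $n$ points, consisting of products of disjoint cycles, and we compute its rank. We also compute the first homology for all 3-connected graphs and all $n$. Together these results give the complete integral homology for three points on a 3-connected planar graph. Finally, we disprove the conjecture that ordered configuration spaces of graphs have torsion-free homology.

## 1. Introduction

A graph $\Gamma$ is a finite connected one-dimensional simplicial complex. Write $r=b_1(\Gamma)$, and let $\mu(v)$ be the valence of a vertex $v$. Let $F_n(\Gamma)$ be the space of ordered $n$-tuples of distinct points of $\Gamma$, and put $UF_n(\Gamma)=F_n(\Gamma)/\mathfrak S_n$. Homology is integral unless coefficients are shown.

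### Previously known results

Barnett and Farber [BF, Theorem 6.1] proved that for a plane graph, $H_2(F_2(\Gamma))$ has a basis of tori indexed by the ordered pairs of faces with disjoint closures. For 3-connected planar graphs they deduced [BF, Theorem 7.3]
$$b_1(F_2(\Gamma))=2r+1,\qquad b_2(F_2(\Gamma))=r^2-r+2-\sum_v(\mu(v)-1)(\mu(v)-2).$$

The strongest later results that I know of are the following.

* Ko and Park [KP] computed $H_1(F_2(\Gamma))$ and $H_1(UF_n(\Gamma))$ for all graphs. Van der Holst, Norine and Thomas [HNT] found generators of $H_2(F_2(\Gamma))$ for all graphs.
* An and Knudsen [AK] found generators of $H_2(UF_n(\Gamma))$ for planar graphs. They conjectured that in every degree, classes from disjoint unions of cycles, stars and theta graphs generate under edge stabilization.
* For ordered configurations of arbitrarily many points, Chettih and Lütgehetmann [CL] found generators of $H_1$ and proved that the homology is torsion-free for trees with loops. Hainaut, Knudsen and Wawrykow [HKW] obtained asymptotics of Betti numbers in fixed degree as $n\to\infty$.
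* A folklore conjecture [HKW, Conjecture 1.7] asserts that $H_*(F_n(\Gamma))$ is always torsion-free. An [An] found torsion of every order in the *unordered* case, and records the ordered conjecture as open.

### New results

For a nonempty finite set $X$ with an integer-valued pseudometric $d$, define numbers $\beta_k(X,d)$ as follows. First identify points at distance zero, so that $d$ is a metric. Call $S\subseteq X$ *separated* if $|S|\ge2$ and $d(a,b)\ge 2$ for all distinct $a,b\in S$. For such $S$, let $d_S$ be the shortest-path pseudometric of the complete graph on $S$ with edge lengths $d(a,b)-2$. Put
$$\beta_0=1,\qquad \beta_1=|X|-1,\qquad \beta_k(X,d)=\sum_{S\text{ separated},\ |S|\le k}\beta_{k-|S|}(S,d_S)\quad(k\ge2).$$

For $\Gamma\subset S^2$, let $X$ be the set of faces. Two faces *touch* if their closures meet. Let $d$ be the path metric of the touching relation, and put $\beta_n(\Gamma)=\beta_n(X,d)$.

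**Theorem A.** *Let $\Gamma\subset S^2$ and $n\geq1$. There are $\beta_n(\Gamma)$ explicitly constructed $n$-tuples $(c_1,\dots,c_n)$ of integral 1-cycles with pairwise disjoint supports, such that the products $c_{\sigma(1)}\times\dots\times c_{\sigma(n)}$, $\sigma\in\mathfrak S_n$, form a basis of $H_n(F_n(\Gamma);R)$ for every commutative ring $R$. Consequently:*

1. *$H_n(F_n(\Gamma))$ is free of rank $n!\,\beta_n(\Gamma)$, and $H_n(UF_n(\Gamma))$ is free of rank $\beta_n(\Gamma)$.*
2. *Both groups are generated by tori that are products of $n$ disjoint simple cycles of $\Gamma$.*
3. *$H_{n-1}(F_n(\Gamma))$ and $H_{n-1}(UF_n(\Gamma))$ are torsion-free.*

For $n=2$ this is exactly the Barnett–Farber basis. For $n\ge3$, face boundaries no longer suffice and nested cycles appear. Part 2 proves the An–Knudsen conjecture whenever the degree equals the number of particles. It fails for the nonplanar graph $K_5$, which has no two disjoint cycles although $H_2(F_2(K_5))\cong\mathbb Z$.

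**Theorem B.** *If $\Gamma$ is 3-connected and $n\ge2$, then $H_1(F_n(\Gamma))$ is free abelian. Its rank is $nr+\binom n2$ if $\Gamma$ is planar, and $nr$ otherwise.*

**Corollary C.** *Let $\Gamma\subset S^2$ be 3-connected. Let $\tau$ be the number of unordered triples of pairwise non-touching faces, and $\kappa$ the number of unordered pairs of faces at distance at least 3. Then $H_*(F_3(\Gamma))$ is free abelian, vanishes above degree 3, and has Betti numbers*
$$b_0=1,\qquad b_1=3r+3,\qquad b_3=6(\tau+\kappa),$$
$$b_2=b_3+3r+2-(r-1)(r-2)(r-3)+\sum_v(\mu(v)-1)(\mu(v)-2)(3r-3-2\mu(v)).$$

For example, the dodecahedron has $r=11$, $\tau=20$ and $\kappa=6$, giving Betti numbers $1,36,431,156$.

The torsion-freeness in these statements does not extend to all graphs and all degrees.

**Theorem D.** *The group $H_3(F_5(K_{5,10}))$ has a direct summand $\mathbb Z/3$. Moreover, every finite abelian group of odd order is a direct summand of $H_k(F_n(\Gamma))$ for some $\Gamma$, $n$ and $k$.*

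### Results used without proof

**(F1)** After sufficient subdivision of $\Gamma$, the space $F_n(\Gamma)$ deformation retracts onto the subcomplex $D_n(\Gamma)\subset\Gamma^n$ formed by products of pairwise disjoint closed cells. The same holds for the quotients by $\mathfrak S_n$ [Ab].

**(F2)** The ordered configuration spaces of a connected graph with a vertex of valence at least 3 are path-connected [Ab]. This also applies to graphs with open ends, since trimming ends does not change the homotopy types of configuration spaces.

**(F3)** Let $M(\Lambda)$ be the simplicial complex of matchings of $\Lambda$. The chessboard complex $M(K_{n,k})$ is simply connected for $n\ge3$ and $k\ge5$ [BLVZ]. Also $H_2(M(K_{5,5}))\cong\mathbb Z/3$ [SW].

**(F4)** Theorem B holds for $n=2$ [KP].

**(F5)** We have $\sum_n\chi(F_n(\Gamma))\,t^n/n!=(1-t)^{-|E(\Gamma)|}\prod_v(1-(\mu(v)-1)t)$ [G].

To prove Theorem A, we attach a module to each finite pseudometric space and construct a basis of it indexed by maps to trees (Section 2). We then identify top homology with the module attached to the space of faces (Section 3).

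## 2. A module attached to a finite pseudometric space

Fix $n$ and a commutative ring $R$. All pseudometrics are integer-valued.

### 2.1 Words and degrees

Let $X$ be a nonempty finite set. A *monomial* is a family $(h_a)_{a\in X}$ of words in the letters $1,\dots,n$, such that no letter occurs twice in the whole family. We call $h_a$ its *$a$-word*. Its *support* is the set of $a$ for which $h_a$ is nonempty.

Let $A(X)$ be the free $R$-module on the monomials. Multiply monomials by concatenating corresponding words, the product being zero if a letter is repeated. Let $t_i^a$ be the monomial whose only nonempty word is $h_a=i$. Thus $t_i^a$ and $t_j^b$ commute when $a\ne b$. Put
$$\delta_i=\delta_i^X=\sum_{a\in X}t_i^a,\qquad W(X)=A(X)\Big/\sum_iA(X)\delta_i .$$
This is a left $A(X)$-module. Both $A(X)$ and $W(X)$ are graded by the set $I$ of letters used. Denote the homogeneous parts by $A_I(X)$ and $W_I(X)$.

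**Lemma 1.**

(a) *For $b\in X$, every $w\in W(X)$ has a unique representative $\nu_b(w)$ that is a combination of monomials with empty $b$-word.*

(b) *If $q_i\in A_{I\setminus i}(X)$ and $\sum_{i\in I}q_i\delta_i=0$, then all $q_i$ vanish.*

(c) *We have $\nu_b(t_i^aw)=t_i^a\nu_b(w)$ for $a\ne b$, and $\nu_b(t_i^bw)=-\nu_b(w)\sum_{a\ne b}t_i^a$.*

*Proof.* Consider the elements $m\delta_{i_1}\cdots\delta_{i_k}$, where $k\ge0$, $m$ is a monomial with empty $b$-word, and the $i_j$ are distinct letters not in $m$. Such an element equals $mt^b_{i_1}\cdots t^b_{i_k}$ plus monomials with shorter $b$-word. So these elements form a basis of $A(X)$.

Right multiplication by $\delta_i$ kills the basis elements involving $i$. It maps the others bijectively to the basis elements with $k\geq1$ and $i_k=i$. This proves (a) and (b).

The first formula in (c) is immediate. The second holds because $t_i^b$ commutes with $\nu_b(w)$ and $\nu_b(w)\delta_i$ is zero in $W(X)$. ∎

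For $w\neq0$, let $\deg_{ab}w$ be the greatest length of an $a$-word occurring in $\nu_b(w)$. Put $\deg_{ab}0=-\infty$.

**Lemma 2.** *For $w\ne0$, the function $(a,b)\mapsto\deg_{ab}w$ is a pseudometric on $X$.*

*Proof.* Clearly $\deg_{bb}w=0$. By Lemma 1(c), $\nu_c(w)$ is obtained from $\nu_b(w)$ by distributing the letters of each $c$-word among the other words, with signs. Hence
$$\deg_{ac}w\le\deg_{ab}w+\deg_{cb}w .$$
Taking $a=b$ gives $\deg_{bc}w\le\deg_{cb}w$, and so symmetry. The displayed inequality is then the triangle inequality. ∎

For a pseudometric $d$ on $X$, define
$$P_I(X,d)=\{w\in W_I(X):\ \deg_{ab}w\le d(a,b)\text{ for all }a,b\in X\}.$$

For nonempty $S\subseteq X$, let $\rho_S:A(X)\to A(S)$ be the algebra map that kills the monomials whose support is not contained in $S$. It sends $\delta_i^X$ to $\delta_i^S$, so it induces a map $W(X)\to W(S)$. It commutes with $\nu_b$ for $b\in S$, and therefore maps $P_I(X,d)$ into $P_I(S,d)$.

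For an injection $\iota:S\to I$, put $t_\iota=\prod_{a\in S}t^a_{\iota(a)}$.

**Lemma 3.** *Let $|I|\ge2$ and $|S|\ge2$.*

(a) *Suppose $w\in W_I(S)$ and $\rho_Yw=0$ for every nonempty proper subset $Y\subset S$. Then $w=\sum_\iota t_\iota w_\iota$ for some $w_\iota\in W_{I\setminus\iota(S)}(S)$, where $\iota$ runs over the injections $S\to I$.*

(b) *For any elements $w_\iota\in W_{I\setminus\iota(S)}(S)$ and distinct $a,b\in S$,*
$$\deg_{ab}\sum_\iota t_\iota w_\iota=2+\max_\iota\deg_{ab}w_\iota .$$
*In particular, the sum vanishes only if every $w_\iota$ does.*

*Proof.* (a) Choose a representative $m=\sum_Ym_Y\in A_I(S)$ of $w$, where $m_Y$ collects the monomials with support exactly $Y$. Suppose $m_Y\neq0$ for some $Y\ne S$, and take such a $Y$ of least size. It is nonempty since $I$ is.

We have $\rho_Ym=m_Y$. So the hypothesis gives $m_Y=\sum_iq_i\delta_i^Y$ with $q_i\in A_{I\setminus i}(Y)$. For nonempty $Y'\subsetneq Y$ we have $\rho_{Y'}m_Y=0$, hence $\rho_{Y'}q_i=0$ by Lemma 1(b). Since $I\setminus i$ is nonempty, every monomial of $q_i$ therefore has support exactly $Y$.

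Subtracting $\sum_iq_i\delta_i^S$ from $m$ thus removes $m_Y$, and otherwise changes only terms of larger support. Repeating this, we reach a representative all of whose monomials have support $S$. Each of these is $t_\iota$ times a monomial, where $\iota$ records the first letters of its words.

(b) We may assume that some $w_\iota$ is nonzero. Let $k$ be the maximum on the right. By Lemma 1(c), a monomial $m=(h_c)$ of $\nu_b(w_\iota)$ contributes
$$-\Big(\prod_{c\ne b}t^c_{\iota(c)}\Big)\,m\,\sum_{c\ne b}t^c_{\iota(b)}$$
to $\nu_b$ of the sum. All resulting $a$-words have length at most $k+2$.

A term attaining this length comes from an $m$ with $|h_a|=k$. Its $a$-word is $\iota(a)\,h_a\,\iota(b)$, and its $c$-word is $\iota(c)\,h_c$ for $c\ne a,b$. These words determine both $\iota$ and $m$, so no such term cancels. ∎

### 2.2 Tree diagrams

A *diagram* on $X$ is a finite tree $T$ with oriented edges, together with a map $\varphi:X\to V(T)$. It is *short* for $d$ if $d_T(\varphi a,\varphi b)\le d(a,b)$ for all $a,b$. A *labelling* by $I$ is a bijection from the edges of $T$ to $I$.

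Fix a labelled diagram. For $p,q\in V(T)$ and $a\in X$, define $\gamma^a_{pq}$ as a product taken in order along the path from $p$ to $q$. The edge labelled $i$ contributes $1+t_i^a$ if traversed forwards, and $1-t_i^a$ if traversed backwards. Since $(t_i^a)^2=0$, we have $\gamma^a_{pq}\gamma^a_{qs}=\gamma^a_{ps}$.

Choose a root $o\in V(T)$, and let
$$[T,\varphi]\in W_I(X)\quad\text{be the $I$-component of the class of}\quad\prod_{a\in X}\gamma^a_{\varphi(a),o}.$$
Moving the root across the edge $i$ multiplies the product on the right by $\prod_a(1\pm t_i^a)=1\pm\delta_i$. So $[T,\varphi]$ does not depend on the root.

Taking $o=\varphi(b)$ shows that $\deg_{ab}[T,\varphi]\le d_T(\varphi a,\varphi b)$. Thus short diagrams give elements of $P_I(X,d)$.

We now recursively construct a family $\mathcal D_k(X,d)$ of short diagrams with $k$ edges. If $d$ is not a metric, take the family for the metric quotient and compose with the quotient map. If $d$ is a metric, proceed as follows.

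* For $k=0$, take the one-vertex tree.
* For $k=1$, fix $b\in X$. For each $a\ne b$, take a single edge, sending $a$ to its tail and all other points to its head.
* For $k\ge2$, take one diagram $(T^+,\psi)$, described next, for each separated $S$ with $|S|\le k$ and each $(T,\varphi)\in\mathcal D_{k-|S|}(S,d_S)$.

To form $T^+$, attach a new pendant edge at $\varphi(a)$ for each $a\in S$, oriented towards $T$. Let $\psi(a)$ be its new leaf. For the points $x\notin S$, one at a time, choose $\psi(x)\in V(T)$ such that
$$d_T(\psi x,\varphi a)\le d(x,a)-1\quad(a\in S),\qquad d_T(\psi x,\psi y)\le d(x,y)\quad(y\notin S\text{ already placed}).$$

These conditions ask for a common vertex of finitely many balls in $T$ with nonnegative integer radii. Any two of the balls meet, because for distinct $a,b\in S$ and previously placed $y,y'$ we have
$$\begin{aligned}
d_T(\varphi a,\varphi b)&\le d(a,b)-2\le(d(x,a)-1)+(d(x,b)-1),\\
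d_T(\varphi a,\psi y)&\le d(a,y)-1\le(d(x,a)-1)+d(x,y),\\
d_T(\psi y,\psi y')&\le d(y,y')\le d(x,y)+d(x,y').
\end{aligned}$$
By the classical Helly property, pairwise intersecting subtrees of a tree have a common vertex. So $\psi$ exists, and $(T^+,\psi)$ is short.

By construction, $\mathcal D_k(X,d)$ has $\beta_k(X,d)$ members.

**Proposition 4.** *The elements given by the diagrams in $\mathcal D_{|I|}(X,d)$, with all their labellings by $I$, form a basis of $P_I(X,d)$.*

*Proof.* We use induction on $|I|$, for all $(X,d)$ at once.

Suppose $a\ne b$ and $d(a,b)=0$. For $w\in P_I(X,d)$, all $a$-words of $\nu_b(w)$ are empty. So $\rho_{X\setminus a}$ is injective on $P_I(X,d)$. Hence restriction to a set of representatives of the metric quotient is injective. It sends the proposed basis to the proposed basis for that quotient. We may therefore assume that $d$ is a metric.

For $I=\emptyset$ the proposed basis is $\{1\}$. For $I=\{i\}$ it is $\{t_i^a:a\ne b\}$. Both cases follow from Lemma 1(a).

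Let $|I|\ge2$. A labelling of $T^+$ consists of an injection $\iota:S\to I$, which labels the new edges, and a labelling of $T$ by $I\setminus\iota(S)$. Computing with a root in $T$, we see that $[T^+,\psi]\in t_\iota W(X)$ and
$$\rho_S[T^+,\psi]=t_\iota[T,\varphi],\qquad\rho_Y[T^+,\psi]=0\ \text{ unless }Y\supseteq S.\tag{1}$$

*Independence.* In a nontrivial relation, choose an inclusion-minimal $S$ occurring with a nonzero coefficient, and apply $\rho_S$. By (1) and Lemma 3(b), we obtain for some $\iota$ a nontrivial relation among the elements $[T,\varphi]\in P_{I\setminus\iota(S)}(S,d_S)$. This contradicts the induction hypothesis.

*Spanning.* Let $w\in P_I(X,d)$. Its restrictions to singletons vanish, by Lemma 1(a). Suppose that its restrictions to all nonempty sets of size less than $s$ vanish, where $s\ge2$. Let $|S|=s$.

By Lemma 3, $\rho_Sw=\sum_\iota t_\iota w_\iota$ with $\deg_{ab}w_\iota\le d(a,b)-2$ for distinct $a,b\in S$. If $\rho_Sw\ne0$, it follows that $S$ is separated and $|S|\le|I|$. Moreover, Lemma 2 improves the bound to $\deg_{ab}w_\iota\le d_S(a,b)$.

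By induction, each $w_\iota$ is a combination of the elements $[T,\varphi]$. By (1), subtracting the corresponding combination of the $[T^+,\psi]$ from $w$ kills $\rho_Sw$. It does not change the restriction to any other set of size at most $s$.

Do this for all $S$ of size $s$, and then increase $s$. At the end, $w=\rho_Xw=0$. ∎

## 3. Proof of Theorem A

Subdivide $\Gamma$ as in (F1). This does not change the metric space $(X,d)$ of faces. Write $[n]=\{1,\dots,n\}$.

**Step 1: top homology as multilinear forms.** Let $L\subset\mathbb Z^X$ be the lattice spanned by the differences $a-b$ of faces. For an oriented edge $e$, let $\lambda(e)\in L$ be its left face minus its right face. These elements span $L$.

Since $\Gamma$ is the 1-skeleton of a cell structure on $S^2$, the formula
$$c(u)=\sum_eu(\lambda(e))\,e$$
identifies $\operatorname{Hom}(L,R)=R^X/\text{constants}$ with $H_1(\Gamma;R)$. Hence the $n$-cycles of $\Gamma^n$ are the multilinear forms $z:L^n\to R$. The coefficient of the cell $e_1\times\dots\times e_n$ is $z(\lambda(e_1),\dots,\lambda(e_n))$.

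For a vertex $v$, let $L_v$ be the span of the $\lambda(e)$ with $e$ incident to $v$. Going around $v$ shows that $L_v$ contains $a-b$ for any two faces $a,b$ at $v$. The complex $D_n(\Gamma)$ has no cells of dimension above $n$. Therefore
$$H_n(F_n(\Gamma);R)=\{z:\ z\text{ vanishes whenever two of its arguments lie in the same }L_v\}.\tag{2}$$

Let $B$ be the commutative $R$-algebra generated by symbols $x_i$, for $x\in L$ and $i\in[n]$. The relations are additivity in $x$, and
$$x_iy_j=0\qquad\text{for all }i,j,\text{ whenever }x,y\text{ lie in the same }L_v .$$
Grade $B$ by $\mathbb N^n$, with $x_i$ in degree the $i$-th unit vector. A form $z$ in (2) defines a linear functional $\hat z:B\to R$. It is given by $z$ in degree $(1,\dots,1)$, and is zero in all other degrees.

**Step 2: holonomy.** The following is a discrete version of Chen's iterated integrals. Work in $B\otimes A(\mathrm{pt})$, and write $t_i$ for the one-letter words. For faces $a,b$ at a common vertex, put
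$$g_{ab}=1+\sum_i(a-b)_i\,t_i .$$
For faces $a,b,c$ at a common vertex, the relations of $B$ give $g_{ab}g_{bc}=g_{ac}$. Also $g_{aa}=1$.

Assign $g_{ab}$ to each edge of the dual graph running from $a$ to $b$. Reversing an edge inverts its element, and the product around each dual 2-cell is 1. Since $S^2$ is simply connected, the product along a dual path depends only on its endpoints.

This extends the definition of $g_{ab}$ to all pairs of faces, with $g_{ab}g_{bc}=g_{ac}$ for all $a,b,c$. Writing $g_{ab}$ as a product along a shortest chain of touching faces, we see that
$$g_{ab}\text{ involves only words of length at most }d(a,b).\tag{3}$$

Let $g^a\in B\otimes A(X)$ denote the result of substituting $t_i^a$ for $t_i$ in $g$. For a face $o$, put
$$G_o=\prod_{a\in X}g_{ao}^a,\qquad \Psi(z)=\text{the class of }(\hat z\otimes\mathrm{id})(G_o)\text{ in }W(X).$$
A monomial with letter set $I$ has a coefficient in $G_o$ whose degree is the indicator vector of $I$. So $\Psi(z)\in W_{[n]}(X)$.

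If $o$ and $o'$ touch, then
$$G_{o'}=G_o\prod_ag^a_{oo'}=G_o\Big(1+\sum_i(o-o')_i\,\delta_i\Big).$$
Hence $\Psi(z)$ is independent of $o$. Since $g_{bb}=1$, we have $\nu_b\Psi(z)=(\hat z\otimes\mathrm{id})(G_b)$ for every face $b$. By (3), we have constructed a linear map
$$\Psi:H_n(F_n(\Gamma);R)\longrightarrow P_{[n]}(X,d).$$

**Step 3: $\Psi$ is injective.** Along a chain of touching faces from $a$ to $o$, write
$$g_{ao}=\prod_{s=1}^m\Big(1+\sum_ix^{(s)}_it_i\Big),\qquad \sum_sx^{(s)}=a-o.$$
The sum of the coefficients of the words with letter set $I$ is
$$\sum_{f:I\hookrightarrow[m]}\ \prod_{i\in I}x_i^{(f(i))}=\prod_{i\in I}(a-o)_i ,$$
because the terms with non-injective $f$ vanish in $B$.

Now fix faces $a_1,\dots,a_n$. Add the coefficients in $\nu_o\Psi(z)$ of all monomials in which each letter $i$ lies in the $a_i$-word. The result is $z(a_1-o,\dots,a_n-o)$. These values determine $z$.

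**Step 4: short diagrams come from disjoint cycles.** Let $(T,\varphi)$ be a short diagram labelled by $[n]$. Let $u_i(a)=1$ if $\varphi(a)$ lies on the tail side of edge $i$, and $u_i(a)=0$ otherwise. Put $c_i=c(u_i)$.

The faces at a vertex $v$ have images at pairwise distance at most 1 in $T$. These images therefore lie in a single edge, so at most one $u_i$ is nonconstant on the faces at $v$. Thus $c_1,\dots,c_n$ have pairwise vertex-disjoint supports, and $z=c_1\times\dots\times c_n$ is a cycle of $D_n(\Gamma)$.

For the same reason, $x_i\mapsto u_i(x)\varepsilon_i$ defines an algebra map
$$\theta:B\to R[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^2,\dots,\varepsilon_n^2).$$
The functional $\hat z$ is $\theta$ followed by taking the coefficient of $\varepsilon_1\cdots\varepsilon_n$.

For touching faces $a,b$, the element $\theta(g_{ab})$ is $\gamma_{\varphi(a),\varphi(b)}$ with $\varepsilon_it_i$ in place of $t_i$. By multiplicativity the same holds for all $a,b$. Therefore $\Psi(z)=[T,\varphi]$.

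**Step 5: conclusion.** By Step 4 and Proposition 4, $\Psi$ sends the products arising from $\mathcal D_n(X,d)$, with all labellings, to a basis of $P_{[n]}(X,d)$. Since $\Psi$ is injective, these products form a basis of $H_n(F_n(\Gamma);R)$. The diagrams do not depend on $R$. This proves the main assertion.

The group $\mathfrak S_n$ acts freely on the cells of $D_n(\Gamma)$. So the transfer identifies the chain complex of the quotient with the complex of invariant chains. In top degree this gives
$$H_n(UF_n(\Gamma);R)\cong H_n(F_n(\Gamma);R)^{\mathfrak S_n}.$$
Our basis shows that $H_n(F_n(\Gamma);R)$ is a free $R[\mathfrak S_n]$-module, with one generator for each diagram. The invariants have as a basis the orbit sums of these generators, which are the transfers of their images in $UF_n(\Gamma)$. This proves part 1.

Each $c_i$ is a sum of simple cycles contained in its support. This gives part 2.

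For both spaces, the dimension of $H_n(\,\cdot\,;\mathbb F_p)$ equals the rank of $H_n(\,\cdot\,;\mathbb Z)$ for every prime $p$. Part 3 follows from the universal coefficient theorem. ∎

## 4. The first homology

For star graphs, the next lemma is due to Wawrykow [W]. The use of outermost particles and of a nerve follows his approach.

**Lemma 5.** *Let $T$ be a finite tree with $k\ge5$ leaves, and let $n\ge3$. Then $H_1(F_n(T))$ is generated by loops in which some particle rests at a leaf.*

*Proof.* For a leaf $\ell$, put $Z_{i\ell}=\{x\in F_n(T):x_i=\ell\}$. Let $Q$ be the quotient of $H_1(F_n(T))$ by the images of all the groups $H_1(Z_{i\ell})$. Consider the associated connected regular covering of $F_n(T)$, with deck group $Q$. It suffices to construct a global section, since this forces $Q=0$.

Choose a section $s_{i\ell}$ over each $Z_{i\ell}$. The nerve of these sets is $M(K_{n,k})$, and their nonempty intersections are connected by (F2). The differences of the sections therefore form a $Q$-valued 1-cocycle on the nerve. By (F3) it is a coboundary. So we may choose the sections to agree on intersections.

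Let $U_{i\ell}$ be the open set of configurations in which the *route* $[x_i,\ell]$ contains no other particle. Sliding $x_i$ along its route is a deformation retraction of $U_{i\ell}$ onto $Z_{i\ell}$. So $s_{i\ell}$ extends uniquely over $U_{i\ell}$.

We use the following observation. If a closed connected set $K\subset T$ does not contain all the particles, then some particle has an unobstructed route disjoint from $K$. Indeed, take a particle farthest from $K$ and continue away from $K$ to a leaf. In particular, the sets $U_{i\ell}$ cover $F_n(T)$.

Let $x\in U_{i\ell}\cap U_{j\ell'}$. If the two routes are disjoint, sliding both particles joins $x$ to $Z_{i\ell}\cap Z_{j\ell'}$ inside $U_{i\ell}\cap U_{j\ell'}$. So the two sections agree at $x$.

If the routes meet, their union is connected and contains at most two particles. By the observation there is a third unobstructed route disjoint from both. Its section agrees at $x$ with each of the two given sections. Thus the sections glue. ∎

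### Proof of Theorem B

Since $\Gamma$ is 3-connected, all valences are at least 3 and $r\ge3$. Choose a spanning tree, and let $p_1,\dots,p_r$ be the midpoints of the remaining edges. Then $T=\Gamma\setminus\{p_1,\dots,p_r\}$ is a tree with $2r\geq6$ open ends.

A *trimming* is a compact subtree $T'\subset T$ obtained by shortening these ends slightly. The inclusions $F_m(T')\subset F_m(T)$ are homotopy equivalences.

Let $N_n$ be the kernel of $H_1(F_n(\Gamma))\to H_1(\Gamma^n)=\mathbb Z^{nr}$. This map is onto: any particle can run round the fundamental cycle through one $p_k$ while the others rest near a different $p_l$. By (F4), it therefore suffices to prove, for $n\ge 3$, that
$$N_n\cong N_2^{\oplus\binom n2}.\tag{4}$$

**Step 1: $N_n$ is the image of $H_1(F_n(T))$, for all $n\ge2$.** Let $T\subset G\subseteq\Gamma$ and $p\in G\setminus T$. The closed subsets $\{x_i=p\}$ of $F_n(G)$ are copies of the connected space $F_{n-1}(G\setminus p)$. They have disjoint neighbourhoods that are products with an open interval. To obtain these, let $x_i$ move within a small distance of $p$, less than a third of the distance from $p$ to the other particles.

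By excision, $H_1(F_n(G),F_n(G\setminus p))\cong\mathbb Z^n$. The coordinates count the signed crossings of $p$ by each particle. So a class that dies in $H_1(G^n)$ comes from $F_n(G\setminus p)$. Its lift dies in $H_1((G\setminus p)^n)$, because that group injects into $H_1(G^n)$.

Removing the points $p_k$ one at a time shows that $N_n$ lies in the image of $H_1(F_n(T))$. The reverse inclusion holds because $T$ is contractible.

**Step 2: local generators for two particles.** Let $O_v$ be the open star of $v$ in $T$. We claim that $H_1(F_2(T))$ is generated by the images of the groups $H_1(F_2(O_u\cup O_v))$, where $uv$ runs over the edges of the spanning tree.

For open $U\subseteq T$, put $h_*(U)=H_*(U\times U,F_2(U))$. By excision, these groups depend only on a neighbourhood of the diagonal. So they are additive on disjoint unions and have Mayer–Vietoris sequences. For contractible $U$ we have $h_k(U)=\widetilde H_{k-1}(F_2(U))$. In particular $h_1(O_v)=0$, by (F2).

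Two-colour the vertices of the spanning tree, and cover $T$ by the two unions of stars of one colour. This gives an exact sequence
$$\bigoplus_vh_2(O_v)\to h_2(T)\to\bigoplus_{uv}h_1(O_u\cap O_v).$$
The Mayer–Vietoris sequence for $O_u\cup O_v$ shows that $h_2(O_u\cup O_v)$ maps onto $h_1(O_u\cap O_v)$. The claim follows by naturality.

**Step 3: adding resting particles.** Fix $i<j$. Choose a trimming $T'$, and fixed distinct positions in $\Gamma\setminus T'$ for the particles other than $i,j$. Letting $i$ and $j$ move in $T'$ defines a homomorphism
$$\phi_{ij}:H_1(F_2(T))\cong H_1(F_2(T'))\to N_n .$$

This homomorphism does not depend on the choices. To compare two choices, represent a generator from Step 2 inside a small compact neighbourhood $K$ of the edge $uv$, contained in both trimmings. Since $\Gamma$ is simple and 3-connected, $\Gamma\setminus K$ is connected and has a vertex of valence at least 3. By (F2), one resting configuration can be moved to the other within $\Gamma\setminus K$.

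Apply Lemma 5 repeatedly, each time shortening the end at which a particle rests. This shows that $H_1(F_n(T))$ is generated by loops in which two particles move in a trimming and the others rest outside it. By Step 1, the images of the $\phi_{ij}$ generate $N_n$.

**Step 4: $\phi_{ij}$ factors through $N_2$.** For $J\subseteq\{p_1,\dots,p_r\}$, put $Y_J=F_2(T\cup J)$. Let $Y_J'$ be $Y_J$ with the points $(p,q)$ removed, for distinct $p,q\in J$. These points have neighbourhoods homeomorphic to $\mathbb R^2$, so $H_2(Y_J,Y_J')$ is free on them.

The complement $Y_J'\setminus Y_\emptyset$ consists of the contractible sets $\{p\}\times T$ and $T\times\{p\}$, for $p\in J$. They are closed in $Y'_J$ and have disjoint product neighbourhoods, as in Step 1. Thus $H_2(Y_J',Y_\emptyset)=0$, and $H_1(Y_J',Y_\emptyset)$ is detected by crossing numbers.

A small circle round $(p,q)$ has all crossing numbers zero. The exact sequence of the triple therefore gives
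$$H_2(Y_J,Y_\emptyset)\cong H_2(Y_J,Y_J'),$$
naturally in $J$. Hence $H_2(F_2(\Gamma),F_2(T))$ is generated by the images of the groups $H_2(Y_J,Y_\emptyset)$ with $|J|=2$.

It follows that the kernel of the surjection $H_1(F_2(T))\to N_2$ is generated by cycles that bound in some $F_2(T\cup\{p,q\})$. A bounding chain is compact. Since $r\ge3$, both particles on this chain avoid an interval around some third point $p_k$. Resting the other particles in that interval shows that $\phi_{ij}$ kills the cycle.

**Step 5: conclusion.** We now have a surjection $\bigoplus_{i<j}N_2\to N_n$. Let $\pi_{kl}:N_n\to N_2$ forget all particles except $k<l$. Then $\pi_{ij}\phi_{ij}$ is the identity of $N_2$.

If $(k,l)\neq(i,j)$, then $\pi_{kl}\phi_{ij}=0$. Indeed, one of the two remaining particles rests outside $T'$, while the other either rests or moves in the contractible set $T'$. So the surjection is injective, which proves (4). ∎

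### Proof of Corollary C

By (F1), the homology vanishes above degree 3. Theorems A and B show that it is free and give $b_1$.

In the recursion for $\beta_3$, each separated triple contributes 1. A separated pair contributes 1 if its distance is at least 3, and 0 otherwise. So $b_3=6(\tau+\kappa)$.

The series in (F5) equals
$$(1-t)^{r-1}\prod_v\frac{1-(\mu(v)-1)t}{(1-t)^{\mu(v)-1}}=(1-t)^{r-1}\prod_v\Big(1-\binom{\mu(v)-1}2t^2-2\binom{\mu(v)}3t^3+\cdots\Big).$$
Therefore
$$\chi(F_3(\Gamma))=-(r-1)(r-2)(r-3)+\sum_v(\mu(v)-1)(\mu(v)-2)(3r-3-2\mu(v)).$$
The formula for $b_2$ follows from $b_2=\chi-1+b_1+b_3$. ∎

## 5. Torsion

For a simplicial complex $\Delta$, let $C(\Delta)$ be its augmented chain complex, graded by the number of vertices of a face. Thus $H_k(C(\Delta))=\widetilde H_{k-1}(\Delta)$.

The next construction was suggested by the configuration spaces with sinks of [CL].

**Proposition 6.** *Let $\Lambda$ be a bipartite graph, possibly disconnected, with parts $[n]$ and $V$. Let $V_i\subseteq V$ be the set of neighbours of $i$. Let $\Gamma$ be a graph with vertex set $V\sqcup\{a_1,a_1',\dots,a_n,a_n'\}$, in which $a_i$ and $a_i'$ both have neighbour set exactly $V_i$. Then $\widetilde H_{k-1}(M(\Lambda))$ is a direct summand of $H_k(F_n(\Gamma))$ for every $k$.*

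*Proof.* Let $C^i$ be the complex with basis $\{1\}$ in degree 0, basis $V_i$ in degree 1, and $\partial v=1$. Then $C(M(\Lambda))$ is the subcomplex of $C^1\otimes\dots\otimes C^n$ spanned by the tensors in which no element of $V$ is repeated.

Subdivide $\Gamma$ as in (F1). Define a chain map $s_i:C^i\to C_*(\Gamma)$ by sending $1$ to $a_i-a_i'$, and $v$ to the subdivided path $a_i'\to v\to a_i$.

Define a chain map $\pi_i:C_*(\Gamma)\to C^i$ as follows.

* Each vertex lying in the original open star of $a_i$ goes to $1$.
* The first small edge of the path from $v\in V_i$ to $a_i$, oriented away from $v$, goes to $v$.
* All other cells go to 0.

Then $\pi_is_i=\mathrm{id}$.

The map $\bigotimes s_i$ sends $C(M(\Lambda))$ into $C_*(D_n(\Gamma))$, because paths belonging to different $i$ and different $v$ are disjoint. The map $\bigotimes\pi_i$ sends $C_*(D_n(\Gamma))$ into $C(M(\Lambda))$, because two disjoint edges cannot both contain $v$. So $C(M(\Lambda))$ is a retract of $C_*(D_n(\Gamma))$. ∎

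Take $\Lambda=K_{5,5}$ and $\Gamma=K_{5,10}$. By (F3), this proves the first assertion of Theorem D.

For the second assertion, define a *system* to be a finite set of *variables* together with a finite family of *constraints*. Each constraint is a set of variables with a *capacity*, equal to 1 or 2. Repeated constraints are allowed. The complex of the system consists of the sets of variables that meet each constraint in at most its capacity.

To *split* a variable $x$ into $k\in\{2,3\}$ parts, do the following.

* Replace $x$ by new variables $x_1,\dots,x_k$. In each constraint containing $x$, put exactly one of the $x_j$ in its place.
* Add variables $y_1,\dots,y_k$, constraints $\{x_j,y_j\}$ of capacity 1, and a constraint $\{y_1,\dots,y_k\}$ of capacity $k-1$.

**Lemma 7.** *If a splitting changes the complex $\Delta$ into $\Delta'$, then $C(\Delta)$, shifted up by $k-1$, is a retract of $C(\Delta')$.*

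*Proof.* The added constraints define a complex $Q$ on the variables $x_j,y_j$. It is the boundary of the $k$-dimensional cross-polytope with the open facet $y_1\cdots y_k$ removed, so it is a ball.

Let $\omega$ be its fundamental chain, oriented so that the facet $x_1\cdots x_k$ has coefficient 1. The chain $\partial\omega$ involves only the $y_j$. Let $\alpha$ be the cochain that gives the coefficient of $x_1\cdots x_k$. It is a top-dimensional cochain on a ball of positive dimension, so $\alpha=\eta\circ\partial$ for some cochain $\eta$.

The complex $C(\{x\})$ has basis $1,x$, with $\partial x=1$. Define chain maps $s:C(\{x\})\to C(Q)$ and $\pi:C(Q)\to C(\{x\})$, of degrees $k-1$ and $1-k$, by
$$s(x)=\omega,\qquad s(1)=\partial\omega,\qquad\pi(c)=\alpha(c)\,x+\eta(c)\,1 .$$
Then $\pi s=\mathrm{id}$. Tensor both maps on the left with the identity on the chains of the full simplex on the other variables.

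For a set $\sigma$ of those other variables, the following hold.

* $\sigma\in\Delta$ if and only if $\sigma\in\Delta'$. In that case, the union of $\sigma$ with any face of $Q$ involving only the $y_j$ lies in $\Delta'$.
* $\sigma\cup\{x\}\in\Delta$ if and only if $\sigma\cup\{x_1,\dots,x_k\}\in\Delta'$. In that case, the union of $\sigma$ with any face of $Q$ lies in $\Delta'$.

Hence the two maps restrict to maps $C(\Delta)\to C(\Delta')\to C(\Delta)$ whose composite is the identity. ∎

### End of the proof of Theorem D

Let $G$ be a finite abelian group of odd order. Choose a finite simplicial complex with first homology $G$, and subdivide it barycentrically. The result is a flag complex. It is therefore the complex of the system whose constraints are its non-edges, each of capacity 1. Add vacuous singleton constraints so that every variable lies in at least two constraints.

If a variable lies in $m\ge4$ constraints, split it into two parts, giving two of these constraints to $x_1$. The new variables lie in $3$, $m-1$, $2$ and $2$ constraints respectively. Repeating this, we may assume that every variable lies in two or three constraints.

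Now perform one last round. Split each existing variable into as many parts as it has constraints, giving one constraint to each part. Call the constraints $\{x_j,y_j\}$ created in this round *left*, and all other constraints *right*.

Every variable now lies in exactly one left and one right constraint. So the variables are the edges of a simple bipartite graph, with capacity 1 at left vertices and capacity 1 or 2 at right vertices. Let $\Delta'$ be the resulting complex. By Lemma 7, $G$ is a direct summand of a reduced homology group of $\Delta'$.

Form $\Lambda$ by replacing each right vertex of capacity 2 by two vertices with the same neighbours. Swapping these twins gives an action of a finite 2-group on $M(\Lambda)$. The projection $M(\Lambda)\to\Delta'$ is injective on each simplex, and the lifts of any face form a single orbit. Averaging over the group therefore gives a section of the chain map $C(M(\Lambda))\to C(\Delta')$ over $\mathbb Z[1/2]$. (Jonsson [J] uses this kind of averaging for matching complexes.)

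Apply Proposition 6 to $\Lambda$, adding edges within $V$ if necessary to make $\Gamma$ connected. Since $|G|$ is odd, $G$ is a direct summand of $H_k(F_n(\Gamma))\otimes\mathbb Z[1/2]$ for some $k$. Hence $G$ is a direct summand of the odd torsion subgroup of the finitely generated group $H_k(F_n(\Gamma))$, and so of that group itself. ∎

**Questions left open.** These arguments do not decide whether $H_*(F_n(\Gamma))$ can contain 2-torsion, or whether it can contain torsion when $\Gamma$ is planar.

## References

[Ab] A. Abrams, *Configuration spaces and braid groups of graphs*, Ph.D. thesis, University of California, Berkeley, 2000.

[An] B. H. An, *Torsion of every finite order in the homology of graph braid groups*, arXiv:2610.04305.

[AK] B. H. An and B. Knudsen, *On the second homology of planar graph braid groups*, J. Topol. 15 (2022); arXiv:2008.10371.

[BF] K. Barnett and M. Farber, *Topology of configuration space of two particles on a graph, I*, Algebr. Geom. Topol. 9 (2009), 593–624.

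[BLVZ] A. Björner, L. Lovász, S. Vrećica and R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. 49 (1994), 25–39.

[CL] S. Chettih and D. Lütgehetmann, *The homology of configuration spaces of trees with loops*, Algebr. Geom. Topol. 18 (2018), 2443–2469.

[G] Ś. Gal, *Euler characteristic of the configuration space of a complex*, Colloq. Math. 89 (2001), 61–67.

[HKW] L. Hainaut, B. Knudsen and N. Wawrykow, *Representation asymptotics in the homology of pure graph braid groups*, arXiv:2510.00201.

[HNT] H. van der Holst, S. Norine and R. Thomas, *On 2-cycles of graphs*, arXiv:1711.04232.

[J] J. Jonsson, *More torsion in the homology of the matching complex*, arXiv:1203.5658.

[KP] K. H. Ko and H. W. Park, *Characteristics of graph braid groups*, Discrete Comput. Geom. 48 (2012); arXiv:1101.2648.

[SW] J. Shareshian and M. Wachs, *Torsion in the matching complex and chessboard complex*, Adv. Math. 212 (2007); arXiv:math/0409054.

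[W] N. Wawrykow, *Homology generators and relations for the ordered configuration space of a star graph*, arXiv:2401.13821.
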